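\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem*{ex*}{Example}

\newcommand\F{{\mathbb F}}
\newcommand\R{{\mathbb R}}
\newcommand\Funpm{{\F_1^\pm}}
\newcommand\bM{{\mathbf M}}
\newcommand\br{{\mathbf r}}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}

\title{Binary and orientable flag matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jarra and Lorscheid showed that a binary and orientable flag matroid of rank $(r,r+1)$ is regular, and they asked whether this is true in all ranks. We answer this question for every rank: all binary and orientable flag matroids of rank $(r_1,\dotsc,r_s)$ are regular if and only if $r_{i+1}\leq r_i+3$ whenever $r_i\geq2$. The same holds if the sign hyperfield is replaced by the class of all tracts in which $-1\neq1$. We also exhibit a flag matroid that is representable over every field without being regular, and we show that flag matroids over perfect tracts are characterized by their shortest Pl\"ucker flag relations.
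\end{abstract}

\maketitle

\begin{small}\tableofcontents\end{small}

\section*{Introduction}

Tutte proved in \cite{Tutte58} that a binary matroid is regular as soon as it is representable over one field of characteristic different from $2$. Bland and Las Vergnas showed in \cite{BLV78} that an orientation can take the place of the second representation. The theory of matroids over tracts by Baker and Bowler (\cite{BB19}) puts both hypotheses on the same footing, and Baker and Lorscheid explain both theorems in \cite{BL21} in terms of the foundation of a matroid.

Jarra and Lorscheid extend Baker--Bowler theory to flag matroids in \cite{JL24}. As an application, they show that a binary and orientable flag matroid of rank $(r,r+1)$ is regular (\cite[Thm.\ F]{JL24}), and they pose the problem whether the restriction on the rank can be removed. Bernstein and Vaduthala characterize regular flag matroids with consecutive ranks in \cite{BV25}, in particular by excluded minors. Both works encode two adjacent members of a flag as the contraction and the deletion of a single matroid. This method breaks down when the ranks differ by more than $1$; see \cite{RG93,Wu18} for oriented matroids and \cite{Eur26} for valuated matroids. We are not aware of earlier results on the problem for larger rank differences.

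\subsection*{Summary of results}
In this paper, we solve the problem for every rank. The answer depends on the \emph{gaps} $r_{i+1}-r_i$ of the rank $\br=(r_1,\dotsc,r_s)$: the theorems of Tutte and of Bland and Las Vergnas survive up to gap $3$, and they fail from gap $4$ on.

\subsection*{The classification}
A flag matroid is \emph{representable over a tract $F$} if it underlies a flag $F$-matroid. It is \emph{binary}, \emph{orientable} or \emph{regular} if it is representable over $\F_2$, over the sign hyperfield or over the regular partial field $\Funpm$, respectively. We write $\epsilon$ for the element of $F$ that plays the role of $-1$. Our main result is the following; its proof is completed in section \ref{subsection: classification}.

\begin{thmA}\label{thmA}
Let $\br=(r_1,\dotsc,r_s)$ with $0\leq r_1\leq\dotsb\leq r_s$. The following are equivalent, where the ground set is allowed to vary:
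\begin{enumerate}
\item\label{A1} $r_{i+1}\leq r_i+3$ for every $i<s$ with $r_i\geq2$;
\item\label{A2} every binary flag matroid of rank $\br$ that is representable over some tract with $\epsilon\neq1$ is regular;
\item\label{A3} every binary and orientable flag matroid of rank $\br$ is regular;
\item\label{A4} every flag matroid of rank $\br$ that is representable over all fields of characteristic different from $3$ is regular.
\end{enumerate}
\end{thmA}

\subsection*{Small gaps}
The positive part of Theorem \ref{thmA} holds in the following self-dual form, which we prove in section \ref{subsection: small gaps}.

\begin{thmA}\label{thmB}
Let $\bM$ be a binary flag matroid of rank $\br$ on $n$ elements that is representable over a tract with $\epsilon\neq1$. Assume that for every $i<s$, we have $r_{i+1}-r_i\leq3$ or $r_i\leq1$ or $r_{i+1}\geq n-1$. Then $\bM$ is regular.
\end{thmA}

Every orientation of a binary matroid comes from a regular representation. This is no longer true for flags, which is the source of the difficulty.

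\begin{ex*}[An orientation that does not lift]
The flag matroid $(U_{1,4},U_{3,4})$ is binary. It is oriented by the cocircuit $(1,1,1,1)$ of $U_{1,4}$ and the circuit $(1,1,1,-1)$ of $U_{3,4}$. These vectors are orthogonal over the sign hyperfield, but their integral inner product is $2$. One has to change a sign to obtain a regular representation.
\end{ex*}

Our proof locates four such elements in an arbitrary flag whose signs do not fit. It attaches to each of them a subset of the ground set and shows that, for gaps up to $3$, at least two of these subsets can be reoriented independently. This suffices to repair all signs at once.

\subsection*{Counterexamples}
The following is proven in section \ref{subsection: examples}. Its first part answers the question of Jarra and Lorscheid in the negative.

\begin{thmA}\label{thmC}
There is a non-regular flag matroid of rank $(2,6)$ on $13$ elements that is representable over all fields of characteristic different from $3$, and thus binary and orientable. There is a non-regular flag matroid of rank $(2,9)$ on $18$ elements that is representable over all fields.
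\end{thmA}

The first example lives on the edges of a cube with one long diagonal. Theorems \ref{thmB} and \ref{thmC} do not determine the threshold for the particular field $\F_3$; they show that the answer to the following question lies between $3$ and $6$.

\begin{problem*}
What is the largest $d$ such that every binary and ternary flag matroid with gaps at most $d$ is regular?
\end{problem*}

\subsection*{Nested Pl\"ucker flag relations}
The gap also controls the axioms of flag matroids. A Pl\"ucker flag relation between matroids of ranks $r\leq w$ is indexed by an $(r-1)$-subset and a $(w+1)$-subset of the ground set. We call it \emph{nested} if the former is contained in the latter. In this case, it has at most $w-r+2$ non-zero terms. The following result from section \ref{section: nested} sharpens the cryptomorphism \cite[Thm.\ C]{JL24}. The case of rank $(r,r+1)$ appears in \cite[section 2.9]{JL24}.

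\begin{thmA}\label{thmD}
Let $F$ be a perfect tract and $\bM=(M_1,\dotsc,M_s)$ a sequence of $F$-matroids whose underlying matroids form a flag matroid. Then $\bM$ is a flag $F$-matroid if and only if $(M_i,M_{i+1})$ satisfies the nested Pl\"ucker flag relations for every $i<s$.
\end{thmA}

\section{Background}

We use the language of \cite{BB19} and \cite{JL24}, and we cite the latter by the numbering of its arXiv version. All tracts carry the trivial involution. We denote the ground set by $E$, its cardinality by $n$, and the support of a vector $X$ by $\underline X$. The product $\sigma X$ of two vectors is taken coordinatewise, and $X\cdot Y=\sum_{e\in E}X(e)Y(e)$.

\subsection{Flag matroids over tracts}
Let $F$ be a tract with nullset $N_F$. Recall that $a+b\in N_F$ if and only if $b=\epsilon a$. Two vectors $X,Y\in F^E$ are \emph{orthogonal} if $X\cdot Y\in N_F$. The \emph{vectors} (\emph{covectors}) of an $F$-matroid are the elements of $F^E$ that are orthogonal to all its cocircuits (circuits). The tract $F$ is \emph{perfect} if the vectors and covectors of every $F$-matroid are orthogonal.

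Let $M$ and $N$ be $F$-matroids with Grassmann--Pl\"ucker functions $\mu:E^r\to F$ and $\nu:E^w\to F$. Then $M$ is a \emph{quotient} of $N$ if the \emph{Pl\"ucker flag relations}
\begin{equation}\label{eq: flag}
 \sum_{k=1}^{w+1}\ \epsilon^k\,\nu(y_1,\dotsc,\widehat{y_k},\dotsc,y_{w+1})\,\mu(y_k,x_1,\dotsc,x_{r-1})\ \in\ N_F
\end{equation}
hold for all $x\in E^{r-1}$ and $y\in E^{w+1}$. A \emph{flag $F$-matroid} is a sequence $(M_1,\dotsc,M_s)$ in which $M_i$ is a quotient of $M_j$ for all $i<j$. Over a field, this is the same as a chain of linear subspaces.

\begin{thm}[{\cite[Thms.\ B, C, D]{JL24}}]\label{thm: JL}
\
\begin{enumerate}
\item\label{JL1} $M$ is a quotient of $N$ if and only if every cocircuit of $M$ is orthogonal to every circuit of $N$.
\item\label{JL2} If $F$ is perfect, then $M$ is a quotient of $N$ if and only if every covector of $M$ is a covector of $N$. In particular, quotients can be composed.
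\item\label{JL3} Subsequences and minors of flag $F$-matroids are flag $F$-matroids.
\end{enumerate}
\end{thm}

\subsection{Regular spaces}
Let $U\subset\R^E$ be a linear subspace. A subset $A\subset E$ is \emph{independent for $U$} if the restriction $U\to\R^A$ is surjective. This defines the \emph{matroid of $U$}, whose cocircuits are the minimal supports of non-zero vectors of $U$. A vector of minimal support with entries in $\{0,\pm1\}$ is called \emph{primitive}. The space $U$ is \emph{regular} if every non-zero vector of minimal support is a multiple of a primitive vector or, equivalently, if $U$ is the row space of a totally unimodular matrix. We use the following standard facts about a regular space $U$; see \cite{Oxley11}.
\begin{itemize}
\item If $A$ is a basis for $U$ and $X\in U$ restricts to a standard unit vector on $A$, up to sign, then $X$ is primitive.
\item The spaces $U^\perp$, $\sigma U$ for $\sigma\in\{\pm1\}^E$, and $U_A=\{X\in U\mid X|_A=0\}$ are regular. Primitive vectors of $U_A$ are primitive in $U$.
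\end{itemize}
An $\Funpm$-matroid is the same as a regular space $U$. Its cocircuits are the primitive vectors of $U$, and its circuits are those of $U^\perp$. By Theorem \ref{thm: JL}, a flag matroid is therefore regular if and only if it underlies a chain $U_1\subset\dotsb\subset U_s$ of regular spaces.

\subsection{Representations of binary matroids}
We consider $\{0,\pm1\}$ as a subset of every tract with $\epsilon\neq1$ by identifying $-1$ with $\epsilon$.

\begin{lemma}\label{lemma: unique}
Let $F$ be a tract with $\epsilon\neq1$ and $M$ an $F$-matroid whose underlying matroid $\underline M$ is binary. Then $\underline M$ is regular. For every regular space $U$ with matroid $\underline M$, there is a $t\in(F^\times)^E$ such that the cocircuits of $M$ are the multiples of $tX$ for primitive $X\in U$, and the circuits of $M$ are the multiples of $t^{-1}Y$ for primitive $Y\in U^\perp$.
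\end{lemma}

\begin{proof}
By a theorem of Baker and Lorscheid, the rescaling classes of representations of a matroid over a pasture $P$ correspond bijectively to the morphisms from its foundation to $P$. The foundation of a binary matroid is $\Funpm$ if the matroid is regular, and $\F_2$ if not; see \cite[section 7]{BL21} and \cite[Thm.\ 2.29]{BJL26}.

We apply this to the pasture $P$ that is given by the elements of $N_F$ with at most three terms. Since $\epsilon\neq1$, there is no morphism $\F_2\to P$, and there is exactly one morphism $\Funpm\to P$. Thus $\underline M$ is regular, and a Grassmann--Pl\"ucker function of $M$ is a rescaling of that of $U$ by some $t\in(F^\times)^E$. Such a rescaling multiplies cocircuits by $t$ and circuits by $t^{-1}$.
\end{proof}

For $F=\Funpm$, the lemma says that two regular spaces with the same matroid differ by some $\sigma\in\{\pm1\}^E$.

\section{Orthogonal signings}

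The following statement about regular spaces is the core of this paper. Its hypothesis \ref{O2} is an analog, for pairs of matroids, of the weak orientability of Bland and Jensen (\cite{BJ87}).

\begin{thm}\label{thm: signing}
Let $U,V\subset\R^E$ be regular spaces with $\dim U+\dim V\geq n-3$. Assume that for all primitive $X\in U$ and $Y\in V$,
\begin{enumerate}[label=\textup{(O\arabic*)}]
\item\label{O1} the common support $\underline X\cap\underline Y$ has even cardinality;
\item\label{O2} $X\cdot Y=0$ if $\#(\underline X\cap\underline Y)=2$.
\end{enumerate}
Then there is a $\sigma\in\{\pm1\}^E$ with $\sigma U\perp V$.
\end{thm}

The proof occupies the whole section. We can assume that $U\not\perp V$. After adding coordinates on which both spaces vanish, we can also assume that $\dim U+\dim V=n-3$. We will frequently use the following consequence of \ref{O1} and \ref{O2}:
\begin{equation}\label{eq: three}
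 X\cdot Y=0\quad\text{for primitive $X\in U$, $Y\in V$ with $\#(\underline X\cap\underline Y)\leq3$.}
\end{equation}

\subsection{Frames}

\begin{df}
Let $R$ be a circuit of the matroid of $V$. An \emph{$R$-frame} is a partition $E-R=B\sqcup S\sqcup Z$ with $\#S=4$ such that
\begin{enumerate}[label=(F\arabic*)]
\item $B$ is independent for $U$ and $\#B=\dim U-1$;
\item $Z$ is independent for $V_R$ and $\#Z=\dim V_R-1$;
\item $X_0\cdot Y_0\neq0$, where $X_0\in U$ and $Y_0\in V_R$ are the primitive vectors that vanish on $B$ and on $Z$, respectively.
\end{enumerate}
The elements of $S$ are the \emph{markers} of the frame.
\end{df}

The vectors $X_0$ and $Y_0$ are unique up to sign, and we fix a choice. Their common support is contained in $S$, and thus equal to $S$ by \eqref{eq: three}. For a marker $i$, and for $X\in U$ and $Y\in V$, we define
\[
 \eta_i=X_0(i)Y_0(i)\in\{\pm1\},\qquad \rho_i(X)=\frac{X(i)}{X_0(i)},\qquad \rho_i(Y)=\frac{Y(i)}{Y_0(i)},
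\]
and $\rho=(\rho_i)_{i\in S}$. The \emph{markers of a vector} are the markers in its support.

\begin{lemma}
After exchanging $U$ and $V$ if necessary, there is an $R$-frame for some $R$.
\end{lemma}

\begin{proof}
Let $B_1$ be a basis for $U$, and consider the basis of $U$ that restricts to the unit vectors on $B_1$. A primitive vector of $V$ with support in $B_1$ would meet one of these vectors in exactly one element, contrary to \ref{O1}. Thus $V\to\R^{E-B_1}$ is injective, and $E-B_1$ contains a basis $Z_1$ for $V$.

Since $U\not\perp V$, there are $b\in B_1$ and $z\in Z_1$ such that the primitive vectors $X_0\in U$ and $Y_0\in V$ that vanish on $B=B_1-b$ and on $Z_1-z$, respectively, are not orthogonal. Their common support $S$ lies in the $5$-element set $E-B-(Z_1-z)$. By \ref{O1} and \ref{O2}, it misses exactly one element $k$ of this set. By symmetry, we can assume that $Y_0(k)=0$.

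Then $Y_0$ vanishes on $Z_1-z+k$, which has $\dim V$ elements and is therefore dependent. It contains a unique circuit $R$, and $k\in R$. Let $Z=(Z_1-z+k)-R$. Since $Z\cup(R-k)=Z_1-z$ is independent and $V_R=V_{R-k}$, the partition $B\sqcup S\sqcup Z$ is an $R$-frame.
\end{proof}

From now on, we fix $R$ and say \emph{frame} for $R$-frame.

\subsection{Links and fundamental vectors}
Given a frame, let $W=V_Z$. A \emph{link} is a vector of $W$ that has exactly two non-zero entries on $R$, both equal to $\pm1$. If $Y$ is a link, then so are $-Y$ and all \emph{translates} $Y+aY_0$ with $a\in\R$.

\begin{lemma}\label{lemma: links}
\
\begin{enumerate}
\item\label{L1} A link $Y$ that vanishes at some marker is primitive. For every link $Y$, the vector $\rho(Y)$ is constant or takes two values that differ by $1$.
\item\label{L2} Let $k\in R$. For each $z\in R-k$, there is a link $Y^z$ with $\underline{Y^z}\cap R=\{z,k\}$ and $Y^z(k)=1$. Any such choice of links, together with $Y_0$, is a basis of $W$, and $Y^z-Y^{z'}$ is a link for $z\neq z'$.
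\end{enumerate}
\end{lemma}

\begin{proof}
For $k\in R$ and $i\in S$, the set $A=Z\cup(R-k)\cup\{i\}$ is a basis for $V$. If $Y$ is a link with $Y(i)=0$ and we choose $k\in\underline Y$, then $Y$ restricts to a unit vector on $A$, up to sign. Thus it is primitive. For an arbitrary link $Y$, we apply this to $Y-\rho_i(Y)Y_0$ and find $\rho_j(Y)-\rho_i(Y)\in\{0,\pm1\}$ for all $i,j\in S$. This proves \eqref{L1}.

The vector of $V$ that restricts to the unit vector of $z\in R-k$ on $A$ is primitive. It is non-zero at $k$ since $R$ is a circuit. This yields $Y^z$. The remaining claims follow since $W\to\R^{R-k}$ is surjective with kernel $\R Y_0$.
\end{proof}

\begin{lemma}\label{lemma: fundamental}
\
\begin{enumerate}
\item\label{V1} For $b\in B$, there is a unique $X_b\in U$ that is orthogonal to $V$ and restricts to the unit vector of $b$ on $B$.
\item\label{V2} For $z\in Z$, there is a unique $Y_z\in V_R$ that is orthogonal to $U$ and restricts to the unit vector of $z$ on $Z$.
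\item\label{V3} The vectors $X_b$ and $Y_z$ are primitive and have at most one marker each.
\item\label{V4} A link with at most one marker is orthogonal to $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors $X\in U$ that restrict to the unit vector of $b$ on $B$ form a coset of $\R X_0$. Since $B+i$ is a basis for $U$, the vector $X-\rho_i(X)X_0$ is primitive for every marker $i$. Thus $\rho(X)$ is constant or takes two values that differ by $1$.

Assume that two values occur twice each. Then the coset contains two primitive vectors $X'$ and $X'-X_0$ with two markers each. The common support of either of them with $Y_0$ consists of these two markers and possibly $b$. By \eqref{eq: three}, both are orthogonal to $Y_0$, which contradicts $X_0\cdot Y_0\neq0$. Thus the coset contains a primitive vector $X_b$ with at most one marker. The same argument yields a primitive $Y_z\in V_R$ with at most one marker.

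The common support of each of the pairs $(X_b,Y_0)$, $(X_0,Y_z)$ and $(X_b,Y_z)$ consists of at most one marker and possibly $b$ and $z$. Thus these pairs are orthogonal, and $Y_z\perp U$. Every link has a primitive translate whose markers are distinct from that of $X_b$. The common support of this translate with $X_b$ consists of at most two elements of $R$ and possibly $b$, so they are orthogonal. Since $V$ is spanned by $Y_0$, the $Y_z$ and the links, we conclude that $X_b\perp V$. Uniqueness in \eqref{V1} and \eqref{V2} follows from $X_0\cdot Y_0\neq0$.

Finally, a link with at most one marker is primitive, and its common support with $X_0$ consists of at most one marker and at most two elements of $R$. Thus it is orthogonal to $X_0$, and therefore to $U$.
\end{proof}

We call $X_b$ and $Y_z$ the \emph{fundamental vectors} of $b$ and $z$. Let $u:U\to\R$ be the linear form with $u(X_0)=1$ and $u(X_b)=0$ for all $b\in B$. Then
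\begin{equation}\label{eq: rank one}
 X\cdot Y\ =\ u(X)\,(X_0\cdot Y)\qquad\text{for all $X\in U$ and $Y\in V$.}
\end{equation}

\subsection{Moving a marker}
The \emph{graph of a frame} is the graph $\Gamma$ on $E-R$ that joins each $e\in B\cup Z$ to all other elements of $E-R$ in the support of its fundamental vector. No two markers are adjacent. We denote by $E_i$ the connected component of the marker $i$. The next lemma adapts the standard technique of shortening paths by pivots; cf.\ \cite{Truemper92}.

\begin{lemma}\label{lemma: move}
Let $i=e_0,e_1,\dotsc,e_m$ be a chordless path in $\Gamma$ that starts at a marker $i$, with $m\geq1$. Exchanging $i$ and $e_1$ in the partition $B\sqcup S\sqcup Z$ yields a frame whose graph contains the path $e_1,\dotsc,e_m$. Its vector $Y_0'$ can be chosen to agree with $Y_0$ on $S-i$ and to satisfy $Y_0'-Y_0\perp U$.
\end{lemma}

\begin{proof}
Assume first that $e_1=b\in B$, so that $i$ is the unique marker of $X_b$. The restrictions of the vectors $X_c$, for $c\in B$, to $B'=B-b+i$ are linearly independent. Thus $B'$ is independent for $U$. The vector $X_0'=X_0-\big(X_0(i)/X_b(i)\big)X_b$ vanishes on $B'$ and agrees with $X_0$ on $S-i$. It is therefore primitive, and $X_0'\cdot Y_0=X_0\cdot Y_0\neq0$. So we obtain a frame, with $Y_0'=Y_0$.

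For $j\geq2$, the fundamental vector of $e_j$, if $e_j$ is not a marker, vanishes at $i$ because the path is chordless. By the uniqueness in Lemma \ref{lemma: fundamental}, it remains the fundamental vector of $e_j$ in the new frame. Thus the edges $e_je_{j+1}$ with $j\geq2$ persist.

We are left with the edge $e_1e_2$, provided that $m\geq2$. Since $X_b$ has only one marker and no two elements of $B$ are adjacent, $e_2=z$ lies in $Z$. The common support of $X_b$ and $Y_z$ is a non-empty subset of $\{b,z\}$, because $Y_z(i)=0$. By \ref{O1}, we have $Y_z(b)\neq0$, so this edge persists as well.

If $e_1=z\in Z$, then the same argument applies with the roles of $U$ and $V_R$ exchanged. In this case, $Y_0'=Y_0-\big(Y_0(i)/Y_z(i)\big)Y_z$, which has the claimed properties.
\end{proof}

\begin{lemma}\label{lemma: components}
\
\begin{enumerate}
\item\label{C1} Distinct markers lie in distinct components of $\Gamma$.
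\item\label{C2} Let $L\subset W$ be a subspace that vanishes at the marker $i$, but not on all of $E_i$. Then there is a frame $B'\sqcup S'\sqcup Z'$ with $S'=S-i+i'$ such that $L$ vanishes on $Z'$, but not at $i'$. Its vector $Y_0'$ can be chosen to agree with $Y_0$ on $S-i$ and to satisfy $Y_0'-Y_0\perp U$.
\end{enumerate}
\end{lemma}

\begin{proof}
If \eqref{C1} fails, then we choose a path between two distinct markers that is shortest among all frames. It is chordless and of length at least $2$, and Lemma \ref{lemma: move} produces a shorter one, a contradiction.

For \eqref{C2}, we apply Lemma \ref{lemma: move} to a shortest path from $i$ to an element at which $L$ does not vanish. In the new frame, $Z'\subset Z+i$, so $L$ vanishes on $Z'$. If $L$ does not vanish at the new marker, then we are done. Otherwise we repeat this step with the new marker, for which there is a shorter path.
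\end{proof}

\subsection{The contribution of a component}
Let $L$ be a complement of $\R Y_0$ in $W$. We denote by $v_L:V\to\R$ the linear form that maps $Y_0$ to $1$ and vanishes on $L$ and on all $Y_z$.

\begin{lemma}\label{lemma: contribution}
If $L$ vanishes on $E_i$, then for all $X\in U$ and $Y\in V$,
\[
 \sum_{e\in E_i}X(e)Y(e)\ =\ \eta_i\,u(X)\,v_L(Y).
\]
\end{lemma}

\begin{proof}
Both sides are bilinear, and both are zero for $Y\in L$. For $(X_0,Y_0)$, both sides equal $\eta_i$, since $E_i\cap S=\{i\}$ by Lemma \ref{lemma: components}. Each of the pairs $(X_b,Y_0)$, $(X_0,Y_z)$ and $(X_b,Y_z)$ is orthogonal, and its common support lies in a single component of $\Gamma$. Thus both sides are zero for these pairs.
\end{proof}

\subsection{Proof of Theorem \ref{thm: signing}}
We call a link $Y$ \emph{exceptional} if $\rho(Y)$ takes each of the values $0$ and $1$ twice and if neither $Y$ nor $Y-Y_0$ is orthogonal to $U$. We name the markers $1,2,3,4$.

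\medskip\noindent
\textbf{Case 1: No frame has an exceptional link.}
For a given frame, let $L=W\cap U^\perp$. By \eqref{eq: rank one}, this is a complement of $\R Y_0$ in $W$, and
\begin{equation}\label{eq: case 1}
 X\cdot Y\ =\ (\eta_1+\eta_2+\eta_3+\eta_4)\,u(X)\,v_L(Y).
\end{equation}

We claim that every link $Y\in L$ has at most two markers and satisfies $\rho(Y)\geq0$ or $\rho(Y)\leq0$ coordinatewise. Note that $Y$ is the only one of its translates that is orthogonal to $U$. If $Y$ has a translate with at most one marker, then this translate equals $Y$ by Lemma \ref{lemma: fundamental}\eqref{V4}. If not, then Lemma \ref{lemma: links} gives a translate $Y'$ for which $\rho(Y')$ takes each of the values $0$ and $1$ twice. As $Y'$ is not exceptional, $Y$ equals $Y'$ or $Y'-Y_0$. The claim follows.

We choose the links $Y^z$ of Lemma \ref{lemma: links} in $L$ and put $Y^k=0$. These vectors span $L$, and their non-zero differences are links in $L$. By the claim, the vectors $\rho(Y^z)$ for $z\in R$ are pairwise comparable. Thus there are $z_-,z_+\in R$ with
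\[
 \rho(Y^{z_-})\ \leq\ \rho(Y^z)\ \leq\ \rho(Y^{z_+})\qquad\text{for all $z\in R$}.
\]
The two bounds agree in at least two coordinates, again by the claim. In these coordinates, all $\rho(Y^z)$ agree with $\rho(Y^k)=0$. Hence, in every frame, $L$ vanishes at two or more markers.

We choose a frame for which $L$ vanishes at as few markers as possible, and we name two of these markers $3$ and $4$. Then $L$ vanishes on $E_3$ and on $E_4$. Indeed, otherwise Lemma \ref{lemma: components}\eqref{C2} would give a frame whose space $W'\cap U^\perp$ contains $L$ and vanishes at fewer markers.

Let $\sigma$ be equal to $s_i\in\{\pm1\}$ on $E_i$ for $i=3,4$, and equal to $1$ elsewhere. By \eqref{eq: case 1} and Lemma \ref{lemma: contribution},
\[
 \sigma X\cdot Y\ =\ (\eta_1+\eta_2+s_3\eta_3+s_4\eta_4)\,u(X)\,v_L(Y).
\]
This is zero for $s_3=-\eta_1\eta_3$ and $s_4=-\eta_2\eta_4$.

\medskip\noindent
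\textbf{Case 2: Some frame has an exceptional link $Y^\ast$.}
We can assume that $\rho(Y^\ast)=(1,1,0,0)$. Let $L_0$ be the span of the links without markers, which is orthogonal to $U$. We first show that
\begin{equation}\label{eq: W}
 W\ =\ \R Y_0\oplus\R Y^\ast\oplus L_0,\qquad\text{and thus}\qquad\rho_3=\rho_4\ \text{ on $W$}.
\end{equation}
Let $\underline{Y^\ast}\cap R=\{k,z^\ast\}$. Up to a common sign, we can choose the links of Lemma \ref{lemma: links} such that $Y^{z^\ast}=Y^\ast$ and such that each $\rho(Y^z)$ is the indicator vector of a proper subset $I_z$ of $S$. Consider $z\in R-\{k,z^\ast\}$. Since $Y^z-Y^\ast$ is a link, Lemma \ref{lemma: links}\eqref{L1} shows that $I_z\subset\{1,2\}$ or $I_z\supset\{1,2\}$.
\begin{itemize}
\item If $\#I_z=1$, then the links $Y^z$ and $Y^z-Y^\ast$ have one marker each. Thus $Y^\ast\perp U$.
\item If $\#I_z=3$, then the links $Y^z-Y_0$ and $Y^z-Y^\ast$ have one marker each. Thus $Y^\ast-Y_0\perp U$.
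\end{itemize}
Both conclusions are impossible since $Y^\ast$ is exceptional. So $I_z$ is empty or equal to $\{1,2\}$, which means that $Y^z$ or $Y^z-Y^\ast$ lies in $L_0$. This proves \eqref{eq: W}.

Next we show that $L=\R Y^\ast\oplus L_0$, which vanishes at $3$ and $4$, vanishes on $E_3$. If not, then Lemma \ref{lemma: components}\eqref{C2} yields a frame with markers $1,2,3',4$ such that $L\subset W'$ and $L$ does not vanish at $3'$. In this frame, $Y^\ast$ is a link with $\rho'(Y^\ast)=(1,1,t,0)$, and $t\in\{0,1\}$ by Lemma \ref{lemma: links}. Moreover, $Y^\ast-Y_0'$ is not orthogonal to $U$, because $Y_0'-Y_0$ is. By Lemma \ref{lemma: fundamental}\eqref{V4}, the link $Y^\ast-Y_0'$ has more than one marker, so $t=0$. Thus $Y^\ast$ is exceptional in the new frame, and \eqref{eq: W} shows that $\rho'_{3'}=\rho'_4$ on $W'$. As $L$ vanishes at $4$, it vanishes at $3'$, a contradiction.

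By symmetry, $L$ vanishes on $E_4$. The link $Y_0-Y^\ast$ is exceptional as well, and the same argument shows that $L'=\R(Y_0-Y^\ast)\oplus L_0$ vanishes on $E_1$ and $E_2$.

Let $c=\sum_{e\in R}X_0(e)Y^\ast(e)$. This sum has at most two non-zero terms, and $c\in\{0,\pm2\}$ by \ref{O1}. We have $X_0\cdot Y^\ast=\eta_1+\eta_2+c$ and $X_0\cdot(Y_0-Y^\ast)=\eta_3+\eta_4-c$. The pair $(v_{L'},v_L)$ takes the value $(1,0)$ on $Y^\ast$ and $(0,1)$ on $Y_0-Y^\ast$, and it vanishes on $L_0$ and on all $Y_z$. Therefore \eqref{eq: rank one} becomes
\[
 X\cdot Y\ =\ u(X)\,\big((\eta_1+\eta_2+c)\,v_{L'}(Y)+(\eta_3+\eta_4-c)\,v_L(Y)\big).
\]
Let $\sigma$ be equal to $s_i\in\{\pm1\}$ on $E_i$ for $i=1,\dotsc,4$, and equal to $1$ elsewhere. By Lemma \ref{lemma: contribution}, the same formula computes $\sigma X\cdot Y$ if we replace each $\eta_i$ by $s_i\eta_i$. We choose the signs such that $s_1\eta_1+s_2\eta_2=-c$ and $s_3\eta_3+s_4\eta_4=c$. Then $\sigma U\perp V$, which completes the proof.\qed

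\section{Regularity of flag matroids}

\subsection{Small gaps}\label{subsection: small gaps}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\bM=(M_1,\dotsc,M_s)$ be binary and representable over a tract $F$ with $\epsilon\neq1$. By Lemma \ref{lemma: unique}, each $M_i$ is the matroid of a regular space $U_i$. It suffices to find, for each $i<s$, a $\sigma_i\in\{\pm1\}^E$ with $\sigma_iU_i\subset U_{i+1}$. Then the spaces $\sigma_i\sigma_{i+1}\dotsb\sigma_{s-1}U_i$, followed by $U_s$, form a chain of regular spaces that represents $\bM$.

We fix $i$ and put $U=U_i$ and $V=U_{i+1}^\perp$, so that $\dim U+\dim V=n-(r_{i+1}-r_i)$. Theorem \ref{thm: JL}\eqref{JL1} for $\F_2$ shows that every cocircuit of $M_i$ meets every circuit of $M_{i+1}$ in an even number of elements. This is \ref{O1}.

Assume that $r_{i+1}-r_i\leq3$. By Lemma \ref{lemma: unique} and Theorem \ref{thm: JL}\eqref{JL1} for $F$, there is an $a\in(F^\times)^E$ such that $aX\cdot Y\in N_F$ for all primitive $X\in U$ and $Y\in V$. If $\underline X\cap\underline Y=\{e,f\}$, then this means that
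\[
 a(e)X(e)Y(e)\ =\ \epsilon\,a(f)X(f)Y(f).
\]
Multiplication by $\epsilon$ is an involution of $F^\times$ without fixed points. Thus there is a map of sets $\chi:F^\times\to\{\pm1\}$ with $\chi(\epsilon b)=-\chi(b)$ for all $b$. Applying $\chi$ to the last equation shows that $(\chi\circ a)U$ and $V$ satisfy \ref{O2}. Theorem \ref{thm: signing} yields the desired $\sigma_i$.

If $r_i=0$, then there is nothing to prove. If $r_i=1$, then $U$ is spanned by a primitive vector $X$, whose support meets all circuits of the binary matroid $M_{i+1}$ evenly. Thus $\underline X$ is a disjoint union of cocircuits of $M_{i+1}$; see \cite[Chapter 9]{Oxley11}. The sum of the corresponding primitive vectors of $U_{i+1}$ has the form $\sigma_iX$, as desired. The case $r_{i+1}\geq n-1$ follows by exchanging $U$ and $V$.
\end{proof}

\subsection{Counterexamples}\label{subsection: examples}
For $m\geq2$ and $l\geq1$, let $G$ be the directed graph with vertices $p,q,x_1,\dotsc,x_m,y_1,\dotsc,y_m$ whose edge set $E$ is the union of the three colour classes
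\begin{align*}
 D_1&=\{x_j\to y_j\mid j=1,\dotsc,m\},\\
 D_2&=\{x_j\to y_{j+1}\mid j=1,\dotsc,m\},\\
 D_3&=\{p\to y_j,\ x_j\to q\mid j=1,\dotsc,m\}\ \cup\ \{f_1,\dotsc,f_l\}.
\end{align*}
Here $y_{m+1}=y_1$, and $f_1,\dotsc,f_l$ are parallel edges from $p$ to $q$. For $m=3$ and $l=1$, this is a cube with a long diagonal.

For a field $K$, let $U_K\subset K^E$ be the space of vectors that take a constant value $a_c$ on each $D_c$, with $a_1+a_2+a_3=0$. Let $C_K\subset K^E$ be the space of circulations of $G$. The matroids $M$ of $U_K$ and $N$ of $C_K$ do not depend on $K$: the former is $U_{2,3}$ with parallel classes $D_1$, $D_2$ and $D_3$, and the latter is the bond matroid of $G$. Both $U_\R$ and $C_\R$ are regular. Since $G$ is connected with $2m+2$ vertices and $4m+l$ edges, the pair $\bM_{m,l}=(M,N)$ has rank $(2,\,2m+l-1)$.

\begin{prop}\label{prop: examples}
Consider the equation
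\begin{equation}\label{eq: linear}
 m\sigma_0+\sigma_1+\dotsb+\sigma_l\ =\ 0.
\end{equation}
If it has a solution in $(K^\times)^{l+1}$, then $\bM_{m,l}$ is a flag matroid that is representable over $K$. If $\bM_{m,l}$ is regular, then it has an integral solution in $\{\pm1\}^{l+1}$.
\end{prop}

\begin{proof}
Let $\sigma\in(K^\times)^E$. Then $\sigma U_K\subset C_K$ if and only if, at every vertex, the net outflow of $\sigma$ along $D_c$ is the same for $c=1,2,3$. Each $x_j$ is the tail of one edge of each colour, each $y_j$ is the head of one edge of each colour, and these vertices meet no other edges. So the conditions at these vertices say that $\sigma$ is constant on their three edges. As $D_1\cup D_2$ is a cycle through all $x_j$ and $y_j$, this means that $\sigma$ has a constant value $\sigma_0$ on $E-\{f_1,\dotsc,f_l\}$. The vertices $p$ and $q$ meet only edges of $D_3$. Thus the condition at either of them is \eqref{eq: linear} with $\sigma_j=\sigma(f_j)$.

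A solution in $(K^\times)^{l+1}$ therefore gives a chain $\sigma U_K\subset C_K$ that represents $\bM_{m,l}$. If $\bM_{m,l}$ is regular, then Lemma \ref{lemma: unique} shows that it is represented by a chain $\tau U_\R\subset\tau'C_\R$ with $\tau,\tau'\in\{\pm1\}^E$. Then $\sigma=\tau\tau'$ gives a solution in $\{\pm1\}^{l+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The pair $\bM_{3,1}$ has $13$ elements and rank $(2,6)$. The equation $3\sigma_0+\sigma_1=0$ has the solution $(1,-3)$ in units of every field of characteristic different from $3$. A representation over $\R$ induces an orientation.

The pair $\bM_{4,2}$ has $18$ elements and rank $(2,9)$. The equation $4\sigma_0+\sigma_1+\sigma_2=0$ has the solution $(1,1,1)$ in characteristic $2$ and the solution $(1,-2,-2)$ in all other characteristics.

Neither equation has an integral solution with entries $\pm1$.
\end{proof}

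\subsection{The classification}\label{subsection: classification}

\begin{proof}[Proof of Theorem \ref{thmA}]
The implication \eqref{A1}$\Rightarrow$\eqref{A2} follows from Theorem \ref{thmB}, and \eqref{A2}$\Rightarrow$\eqref{A3}$\Rightarrow$\eqref{A4} is clear. Assume that \eqref{A1} fails, so that $r_i\geq2$ and $r_{i+1}\geq r_i+4$ for some $i$. We construct a counterexample to \eqref{A4} on $n$ elements for every $n\geq\max\{r_s,\,r_{i+1}+7\}$.

We start with $\bM_{3,1}=(M,N)$. We add $r_i-2$ elements that are coloops of both matroids, $r_{i+1}-r_i-4$ elements that are loops of $M$ and coloops of $N$, and $n-r_{i+1}-7$ elements that are loops of both. The resulting pair has rank $(r_i,r_{i+1})$. It is representable over all fields of characteristic different from $3$, since it is a direct sum of such pairs.

We extend the flag downwards by repeatedly contracting a non-loop $e$ of its first member and putting $e$ back as a loop. In a representation, this passes to the subspace of vectors that vanish at $e$. We extend it upwards by repeatedly deleting a non-coloop $e$ of its last member and putting $e$ back as a coloop. In a representation, this adds the unit vector of $e$. Selecting members of the prescribed ranks, with repetitions if needed, gives a flag matroid of rank $\br$ that is representable over all fields of characteristic different from $3$. It is not regular by Theorem \ref{thm: JL}\eqref{JL3}, because $\bM_{3,1}$ is a minor of one of its subsequences.
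\end{proof}

\section{Nested Pl\"ucker flag relations}\label{section: nested}

In this section, we prove Theorem \ref{thmD}. The reduction to minors is in the spirit of the comparison of weak and strong matroids over perfect tracts in \cite[Thm.\ 3.46]{BB19}. We call a pair $(M,N)$ of $F$-matroids a \emph{local quotient} if $\underline M$ is a quotient of $\underline N$ and if \eqref{eq: flag} holds whenever all entries of $x$ occur in $y$.

\begin{lemma}\label{lemma: local minors}
If $(M,N)$ is a local quotient, then so are $(M/e,N/e)$ and $(M\backslash e,N\backslash e)$ for every $e\in E$.
\end{lemma}

\begin{proof}
The underlying matroids of either pair form a quotient. The Grassmann--Pl\"ucker function of a one-element minor of $M$ is $\mu(-,e)$ if the rank drops, and the restriction of $\mu$ if not; the same holds for $N$. Loops of $\underline N$ are loops of $\underline M$, and coloops of $\underline M$ are coloops of $\underline N$. Thus the rank of $N$ drops whenever that of $M$ does.

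Consider a nested relation of the minors, indexed by $(x,y)$. If no rank drops, then it is the relation of $(M,N)$ with the same index. If both ranks drop, then it is the relation indexed by $(xe,ye)$, whose additional term vanishes since $\mu$ is alternating. If only the rank of $N$ drops, then it is the relation indexed by $(x,ye)$. Here the additional term $\pm\nu(y)\mu(e,x)$ vanishes, since $e$ is a loop of $\underline M$ in the case of a contraction and a coloop of $\underline N$ in the case of a deletion. In all cases, we obtain a nested relation of $(M,N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
The nested relations are necessary. By Theorem \ref{thm: JL}, it remains to show for a local quotient $(M,N)$ that every cocircuit $X$ of $M$ is orthogonal to every circuit $Y$ of $N$. We use induction on $n$. By Lemma \ref{lemma: local minors} and the inductive hypothesis, every one-element minor $(M',N')$ is a quotient. Since $F$ is perfect, Theorem \ref{thm: JL}\eqref{JL2} shows that all covectors of $M'$ are orthogonal to all vectors of $N'$.

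If $Y(e)=0$ for some $e$, then $Y$ restricts to a circuit of $N\backslash e$. The vector $X$ restricts to a covector of $M\backslash e$, since the circuits of $M\backslash e$ are the restrictions of the circuits of $M$ that vanish at $e$. Thus $X\cdot Y\in N_F$. If $X(e)=0$ for some $e$, then the dual argument applies to $(M/e,N/e)$.

Otherwise $\underline X=\underline Y=E$, so $M$ has rank $1$ and $N$ has rank $n-1$. In this case, $X\cdot Y$ is a unit multiple of the sum in \eqref{eq: flag} for the empty tuple $x$ and $y=(1,\dotsc,n)$. This relation is nested, and thus $X\cdot Y\in N_F$.
\end{proof}

\end{document}
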